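\documentclass[a4paper,12pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\lie}{\mathfrak}
\newcommand{\fa}{\lie{a}}
\newcommand{\ac}{\lie{a}_{\C}^*}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\newcommand{\Eig}{\mathcal{E}}
\newcommand{\Hyp}{\mathcal{B}}
\newcommand{\Dis}{\mathcal{D}'}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cf}{\mathbf{c}}
\newcommand{\ef}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
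\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Boundary Values of Eigenfunctions on \\ Domains in Riemannian Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $K$-invariant domains $\Omega$ in a Riemannian symmetric space $G/K$ on which Helgason's conjecture holds. The Poisson transform maps the hyperfunctions on the Furstenberg boundary isomorphically onto the joint eigenfunctions on $\Omega$ if and only if $\ef(\lambda)\neq0$, $\Omega$ meets every wall, and $\Omega$ accumulates at the Furstenberg boundary. We also find the exact criterion for distributions. In particular, an eigenfunction given only near the $K$-orbit of one regular geodesic ray from the origin is a Poisson integral. The inverse comes from a boundary value map which is entire in the spectral parameter $\lambda$ and which, for every $\lambda$, inverts the Poisson transform on both sides up to the factor $\ef(\lambda)$.
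\end{abstract}

\section{Introduction}

Helgason conjectured in \cite{Hel74} that the joint eigenfunctions of the invariant differential operators on a Riemannian symmetric space $X=G/K$ of noncompact type are the Poisson integrals of hyperfunctions on the Furstenberg boundary $B$. He treated $K$-finite eigenfunctions in \cite{Hel76}. The conjecture was proved in \cite{KKMOOT}: the Poisson transform $\Poi_\lambda$ is an isomorphism exactly when $\lambda$ is not a zero of the $\ef$-function. Under this isomorphism distributions correspond to eigenfunctions of at most exponential growth \cite{Lew78,OS80,Wal83,BS87}. For the extension to Harish-Chandra modules see \cite{KS94}.

Hansen, Hilgert and Parthasarathy \cite[Theorem~6.1]{HHP18} gave a proof based on Fuchsian equations. They construct a boundary value map $\beta_{\rho-\lambda}$ with $\beta_{\rho-\lambda}\Poi_\lambda=\cf(\lambda)$, assuming that $\lambda$ avoids a family of hyperplanes which is larger than the zero set of $\ef$. Gimperlein, Kr\"otz, Kuit and Schlichtkrull \cite{GKKS22} obtained a quantitative form of the conjecture. Gimperlein and Kr\"otz \cite{GK26} made it sharp up to constants by bounding matrix coefficients from below on geodesic balls.

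In these isomorphism theorems the eigenfunction is given on all of $X$, and growth conditions are imposed on all of $X$. In this paper we show that in higher rank much less is needed, and for $K$-invariant domains we find exactly how much. The model is the classical fact that holomorphic functions on a Reinhardt domain in the polydisk extend to the polydisk if the domain meets every coordinate hyperplane and accumulates at the distinguished boundary. We also remove all restrictions on $\lambda$ from the boundary value map.

Let us describe the results. A $K$-invariant domain has the form $\Omega=K\exp(\omega)\cdot o$, where $\omega$ is a subset of the closed Weyl chamber. Our main result, Theorem~\ref{thm-main}, says that $\Poi_\lambda$ is an isomorphism from the hyperfunctions on $B$ onto the joint eigenfunctions on $\Omega$ if and only if $\ef(\lambda)\neq0$, $\omega$ meets every wall of the chamber, and $\omega$ contains points arbitrarily far from all walls. For distributions the last condition has to be strengthened: for each $R\geq1$ there must be a point of $\omega$ of norm $O(R)$ at distance at least $R$ from the walls. Both conditions on $\omega$, and the stronger one, hold for an arbitrarily thin neighbourhood of a regular ray from the origin. The $K$-orbit of such a ray has codimension $\operatorname{rank}X-1$. On all these domains we construct a boundary value map $\bv_\lambda$, entire in $\lambda$, with
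\[
\bv_\lambda\Poi_\lambda=\ef(\lambda),\qquad \Poi_\lambda\bv_\lambda=\ef(\lambda)\qquad\text{for every }\lambda.
\]
For $\Omega=X$ it is $G$-equivariant, it is the limit at $B$ of a differential expression in the eigenfunction, and it continues $\ef(\lambda)\cf(\lambda)^{-1}\beta_{\rho-\lambda}$ to all $\lambda$. The known isomorphism theorems are the case $\Omega=X$. We do not use them, apart from Helgason's $K$-finite theorem. For domains which are not invariant, Theorem~\ref{thm-noninv} gives a necessary and a sufficient condition; these two do not coincide.

The proof uses expansion in $K$-types, as in \cite{Hel74}. As in the asymptotic theory of matrix coefficients \cite{CM82}, we write the eigenvalue equations as a first order system on the chamber. We estimate its solutions uniformly in the $K$-type. This bounds each Fourier component of the boundary value by a finite jet of the eigenfunction along a single $K$-orbit. The continuation across walls and the location of the poles in $\lambda$ are modelled on the theory of hypergeometric functions of Heckman and Opdam \cite{HO87,Opd98}. The conditions at infinity are shown to be necessary by means of Gaussian wave packets of the kind used in \cite{Sjo82}. Appendix~\ref{app-green} constructs a higher rank analogue of the Green's form of the hyperbolic plane \cite{BLZ13}.

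\section{Preliminaries}\label{sec-prelim}

Let $G$ be a connected noncompact semisimple Lie group with finite centre, $G=KAN$ an Iwasawa decomposition, $\theta$ the Cartan involution, $M$ the centralizer of $A$ in $K$, and $P=MAN$. Put $X=G/K$, $o=eK$ and $B=K/M=G/P$. The Killing form is $\langle\cdot,\cdot\rangle$, and $|Y|^2=-\langle Y,\theta Y\rangle$. Let $\Sigma^+$ be the positive restricted roots, $m_\alpha$ their multiplicities, $\Sigma_0^+$ the indivisible ones, $\rho=\frac12\sum m_\alpha\alpha$, and $W$ the Weyl group. The simple roots are $\alpha_1,\dots,\alpha_\ell$, the dual basis of $\fa$ is $H_1,\dots,H_\ell$, and $H_0=H_1+\dots+H_\ell$. We write $\Lambda=\sum\mathbb{Z}\alpha_j$, $\Lambda^+=\sum\N_0\alpha_j$, and $\lambda_\alpha=\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle$. The letters $C,c$ denote positive constants which may change from line to line.

Every $x\in X$ can be written $x=k\exp(H)\cdot o$ with a unique $H=H(x)$ in the closure of the positive chamber $\fa^+$, and $|H(x)-H(x')|\leq d(x,x')$. For $H\in\fa$ and $\mu\in\ac$ we put
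\[
t_j=e^{-\alpha_j(H)},\quad t^\mu=e^{-\mu(H)},\quad \delta(H)=\min\nolimits_j\alpha_j(H),\quad |t|=\max\nolimits_j t_j=e^{-\delta(H)}.
\]
We identify $\Xr=K\exp(\fa^+)\cdot o$ with $B\times\fa^+$. Thus $B$ is the edge $t=0$.

A domain is a nonempty connected open set. For a domain $\Omega\subseteq X$, let $\Eig_\lambda(\Omega)$ be the Fr\'echet space of solutions on $\Omega$ of
\[
Du=\chi_\lambda(D)u,\quad D\in\D(X).
\]
Here $\D(X)$ is the algebra of invariant differential operators, and $\chi_\lambda(D)=p_D(\lambda)$, where $D\mapsto p_D\in S(\fa)^W$ is the Harish-Chandra isomorphism. Solutions are real analytic, and locally uniform convergence of solutions implies convergence in $C^\infty$. The closed set $X\setminus\Xr$ is a finite union of submanifolds of codimension at least two. It is therefore polar, and removable for bounded eigenfunctions of the Laplacian. Hence a joint eigenfunction on $\Omega\cap\Xr$ which is locally bounded on $\Omega$ belongs to $\Eig_\lambda(\Omega)$.

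If $\Omega$ is $K$-invariant, we put $\omega=H(\Omega)\subseteq\overline{\fa^+}$. The set $\omega\cap\fa^+$ is connected, because $\Omega\cap\Xr$ is. We consider the following conditions at the walls and at the edge.
\begin{itemize}
\item[(W)] For each $j=1,\dots,\ell$ there is $H\in\omega$ with $\alpha_j(H)=0$.
\item[(E)] The function $\delta$ is unbounded on $\omega$.
\item[(E$^*$)] There is $C$ such that for each $R\geq1$ some $H\in\omega$ has $\delta(H)\geq R$ and $|H|\leq CR$.
\end{itemize}
For $p\in S(\fa)$, let $p(\partial)$ be the corresponding derivative in the variable $H$. We define $\Eig^*_\lambda(\Omega)$ as the space of $u\in\Eig_\lambda(\Omega)$ such that for every $p$ there is $C$ with
\begin{equation}\label{eq-slow}
|p(\partial)u(b,H)|\leq Ce^{C|H|},\qquad b\in B,\ H\in\omega,\ \delta(H)\geq1.
\end{equation}
By interior elliptic estimates, \eqref{eq-slow} holds if $u$ is an eigenfunction of at most exponential growth on the $1$-neighbourhood of $\Omega$.

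Let $V_\tau\subset L^2(B)$, $\tau\in\hat K$, be the isotypic subspaces, and let $\|\cdot\|$ be the $L^2$-norm. Put $|\tau|=(1+c_\tau)^{1/2}$, where $c_\tau\geq0$ is the Casimir eigenvalue. The space $\Hyp(B)$ of hyperfunctions is the strong dual of the space of analytic functions. It consists of the series $\sum f_\tau$, $f_\tau\in V_\tau$, for which all the norms
\begin{equation}\label{eq-norms}
\sup\nolimits_\tau e^{-\eps|\tau|}\|f_\tau\|,\qquad\eps>0,
\end{equation}
are finite, and these norms define its topology; this is dual to the theorem of \cite{See69}. The series is a distribution if and only if $\|f_\tau\|\leq C|\tau|^C$ for some $C$. If $\Omega$ is $K$-invariant, every $u\in\Eig_\lambda(\Omega)$ is the convergent sum of its isotypic components $u_\tau\in\Eig_\lambda(\Omega)_\tau$, and $u_\tau(\cdot,H)$ is the orthogonal projection of $u(\cdot,H)$ to $V_\tau$.

With the horocycle bracket $A(x,b)\in\fa$, the Poisson transform and the principal series are
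\[
\Poi_\lambda f(x)=\int_Be^{(\rho+\lambda)(A(x,b))}f(b)\,db,\qquad
\pi_\lambda(g)f(b)=e^{(\rho-\lambda)(A(g\cdot o,b))}f(g^{-1}b).
\]
The map $\Poi_\lambda:\Hyp(B)\to\Eig_\lambda(X)$ is continuous and intertwines $\pi_\lambda$ with left translation. It sends distributions to functions of at most exponential growth \cite{Lew78}. Its composition with restriction to $\Omega$ is also denoted by $\Poi_\lambda$. The Gindikin--Karpelevich formula reads $\cf=\gamma\,\ef$, where, with a constant $c_0>0$,
\begin{align*}
\gamma(\lambda)&=c_0\prod\nolimits_{\alpha\in\Sigma_0^+}2^{-\lambda_\alpha}\Gamma(\lambda_\alpha),\\
\ef(\lambda)^{-1}&=\prod\nolimits_{\alpha\in\Sigma_0^+}
\Gamma\big(\tfrac{\lambda_\alpha}2+\tfrac{m_\alpha}4+\tfrac12\big)\,
\Gamma\big(\tfrac{\lambda_\alpha}2+\tfrac{m_\alpha}4+\tfrac{m_{2\alpha}}2\big).
\end{align*}
We use two classical theorems.
\begin{itemize}
\item[(F)] If $\RE\lambda_\alpha>0$ for all $\alpha\in\Sigma^+$ and $f\in C(B)$, then $t^{\lambda-\rho}\Poi_\lambda f(\cdot,H)\to\cf(\lambda)f$ uniformly as $\delta(H)\to\infty$ \cite[Theorem~5.1.4]{Sch84}.
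\item[(H)] $\Poi_\lambda$ is injective on $K$-finite functions if and only if $\ef(\lambda)\neq0$. In that case $\Poi_\lambda V_\tau=\Eig_\lambda(X)_\tau$ for all $\tau$ \cite{Hel76}.
\end{itemize}
Every $W$-orbit contains a point where $\ef\neq0$, and $\Eig_{w\lambda}=\Eig_\lambda$. So $\dim\Eig_\lambda(X)_\tau=\dim V_\tau$ for all $\lambda$.

\section{Differential operators}

Let $\cO$ be the algebra of functions on $\fa^+$ generated by $1$, the $t_j^2$, and the $(1-t^{2\alpha})^{-1}$, $\alpha\in\Sigma^+$. Let $\cO_k$ be the ideal of functions which vanish to order at least $k$ at $t=0$. Let $\cU_k$ be the finite dimensional space of $K$-invariant differential operators on $B$ given by the right action of the elements of order $\leq k$ of $U(\lie k)^M$, and put $\cU=\bigcup\cU_k$. An element of $\cU_k$ has norm $O(|\tau|^k)$ on $V_\tau$. Define
\[
\cC_m=\sum\nolimits_{0\leq k\leq m}\cO_k\otimes\cU_k,\qquad \cC=\bigcup\nolimits_m\cC_m .
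\]
Then $\cC$ is a filtered algebra. Each $\cC_m$ is stable under the derivatives $\partial_Y$, $Y\in\fa$, and evaluation at $t=0$ is a homomorphism $\cC\to\C$. On $V_\tau$ an element $a\in\cC_m$ satisfies
\begin{equation}\label{eq-coeff}
\|a(H)\|\leq C(1+|\tau||t|)^m\qquad\text{if }\delta(H)\geq1.
\end{equation}
We write $\partial^\kappa$ for the monomials in $\partial_{H_1},\dots,\partial_{H_\ell}$.

\begin{lemma}\label{lem-polar}
Let $D\in\D(X)$ have order $m$. On $\Xr$ we have
\[
\tilde D:=t^{-\rho}Dt^\rho=p_D(\partial)+\sum\nolimits_{|\kappa|<m}a_\kappa\partial^\kappa,
\qquad a_\kappa\in\cC_{m-|\kappa|},\quad a_\kappa|_{t=0}=0.
\]
\end{lemma}
\begin{proof}
For $S\in U(\lie g)$ and a right $K$-invariant function $u$ on $G$, put $\Pi(S)u(k,H)=(Su)(k\exp H)$. Then $\Pi$ vanishes on $U(\lie g)\lie k$, and $\Pi(p)=p(\partial)$ for $p\in U(\fa)$. If $\beta\in\Sigma^+$, $E\in\lie g_{-\beta}$ and $Z=E+\theta E$, then $(1-t^{2\beta})E=t^\beta\Ad(\exp(-H))Z-t^{2\beta}Z$. Hence
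\begin{equation}\label{eq-Pi}
\Pi(ES)=\frac{t^\beta}{1-t^{2\beta}}\,Z\,\Pi(S)-\frac{t^{2\beta}}{1-t^{2\beta}}\,\Pi([Z,S]),
\end{equation}
where the first $Z$ acts as a left invariant vector field on $K$. We have
\begin{equation}\label{eq-PBW}
U_m(\lie g)=U_m(\fa)+\theta(\lie n)U_{m-1}(\lie g)+U_{m-1}(\lie g)\lie k .
\end{equation}
By induction, $\Pi(S)$ for $S\in U_m(\lie g)$ is a sum of terms
\[
\varphi\,t^{\beta_1+\dots+\beta_k}Z_1\cdots Z_k\,\partial^\kappa,\qquad
\varphi\in\cO,\quad\beta_i\in\Sigma^+,\quad Z_i\in\lie k,\quad k+|\kappa|\leq m.
\]
The root space decomposition grades $\lie g$ by $\Lambda/2\Lambda$, and $\lie k$ is a graded subalgebra. The same induction shows that, for homogeneous $S$, only terms with $\beta_1+\dots+\beta_k\equiv\deg S$ occur.

Represent $D$ by $S\in U_m(\lie g)^K$. The automorphisms $\exp(\pi i\operatorname{ad}H_j)$ define the grading. They preserve $U(\lie g)^K$ and do not change the $U(\fa)$-component in \eqref{eq-PBW}, which determines $D$. After averaging over the group which they generate we may assume $\deg S=0$. Then $t^{\beta_1+\dots+\beta_k}\in\cO_k$ in every term. Averaging over $M$ replaces $Z_1\cdots Z_k$ by an element of $\cU_k$. The $U(\fa)$-component of $S$ contributes $p_D(\partial+\rho)$. By \eqref{eq-Pi}, the other terms have $|\kappa|<m$ and vanish at $t=0$.
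\end{proof}

Let $p_1=1,p_2,\dots,p_r$, $r=|W|$, be a homogeneous basis of $S(\fa)$ over $S(\fa)^W$, and let $d_i=\deg p_i$. To an eigenfunction $u$ on an open subset of $\Xr$ we attach the column
\[
U=\big(p_i(\partial)(t^{-\rho}u)\big)_{1\leq i\leq r}.
\]
We write $\mathbf p(\mu)$ for the column $(p_i(\mu))_i$.

\begin{proposition}\label{prop-system}
There are $r\times r$ matrices $L_Y$, linear in $Y\in\fa$ and polynomial in $\lambda$, with $(i,k)$-entry in $\cC_{d_i+1-d_k}$, such that every eigenfunction with parameter $\lambda$ satisfies
\begin{equation}\label{eq-system}
\partial_YU=L_YU,\qquad Y\in\fa .
\end{equation}
Moreover
\begin{equation}\label{eq-flat}
\partial_{Y'}L_Y+L_YL_{Y'}=\partial_YL_{Y'}+L_{Y'}L_Y,
\end{equation}
and the scalar matrix $L_{Y,0}=L_Y|_{t=0}$ satisfies $L_{Y,0}\,\mathbf p(w\lambda)=(w\lambda)(Y)\,\mathbf p(w\lambda)$ for $w\in W$.
\end{proposition}
\begin{proof}
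The algebra $\cR=\bigoplus_\kappa\cC\partial^\kappa$ is filtered by $\cR_m=\sum\cC_{m-|\kappa|}\partial^\kappa$. Choose a basis $(D_q)$ of $\D(X)$ for which the polynomials $p_{D_q}$ are homogeneous. The products $p_ip_{D_q}$ form a basis of $S(\fa)$. By Lemma~\ref{lem-polar} and induction on the order in $\partial$, the operators $p_i(\partial)\tilde D_q$ form a basis of the left $\cC$-module $\cR$, and the coefficients of an element of $\cR_m$ lie in $\cC_{m-d_i-\operatorname{ord}D_q}$. So the quotient of $\cR$ by the left ideal generated by all $\tilde D-\chi_\lambda(D)$ is free over $\cC$ with basis $(p_i(\partial))$. Expanding $\partial_Yp_i(\partial)$ in this basis defines $L_Y$. Equation \eqref{eq-flat} expresses that $\partial_Y$ and $\partial_{Y'}$ commute. For the last assertion apply the homomorphism $\cR\to S(\fa)$ given by $t=0$, and evaluate at $w\lambda$.
\end{proof}

On $V_\tau^r$, \eqref{eq-system} is an integrable linear system with analytic coefficients on the convex set $\fa^+$. Hence, for a $K$-invariant domain $\Omega$, every $u\in\Eig_\lambda(\Omega)_\tau$ continues analytically to an element of $\Eig_\lambda(\Xr)_\tau$. We use the same letter for the continuation.

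\begin{proposition}\label{prop-gronwall}
There is $C$, independent of $\tau$ and locally uniform in $\lambda$, such that every solution $U:\fa^+\to V_\tau^r$ of \eqref{eq-system} satisfies
\begin{equation}\label{eq-gronwall}
\|U(H')\|\leq C|\tau|^C\exp\Big(C(|H|+|H'|)+C|\tau|\big(e^{-\delta(H)}+e^{-\delta(H')}\big)\Big)\|U(H)\|
\end{equation}
whenever $\delta(H),\delta(H')\geq1$.
\end{proposition}
\begin{proof}
Put $\sigma=1+|\tau|\sum_jt_j$ and $\hat U_i=\sigma^{-d_i}U_i$. We have $|\partial_Y\sigma|\leq C|Y|\sigma$. By \eqref{eq-coeff}, the $(i,k)$-entry of $L_Y$ has norm at most $C|Y|\sigma^{d_i+1-d_k}$. Therefore $\|\partial_Y\hat U\|\leq C|Y|\sigma\|\hat U\|$ where $\delta\geq1$. Put $s=\log|\tau|$ and follow the polygon with vertices $H$, $H+sH_0$, $H'+sH_0$, $H'$. The integral of $\sigma$ over the first segment is at most $C(s+|\tau|e^{-\delta(H)})$, and similarly for the third. On the second segment $\sigma\leq1+\ell$. Now apply Gronwall's inequality and use $1\leq\sigma\leq C|\tau|$.
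\end{proof}

\section{Extension across the walls}

In this section we show that (W) is the condition under which $K$-finite eigenfunctions extend to $X$.

\begin{lemma}\label{lem-hartogs}
Let $T\subseteq\C^n$ be open and convex, let $T_0\subseteq T$ be open, and let $Z$ be a finite union of complex affine hyperplanes, each of which meets $T_0$. Assume that
\begin{itemize}
\item[(a)] $T_0$ is a ball whose centre lies on all the hyperplanes, or
\item[(b)] $T_0$ is the complement in $T$ of finitely many real affine subspaces of codimension two.
\end{itemize}
If a holomorphic function on $T_0$ can be continued along every path in $T\setminus Z$ starting in $T_0$, then it extends holomorphically to $T$.
\end{lemma}
\begin{proof}
The set $T_0\setminus Z$ is connected, and its fundamental group maps onto that of $T\setminus Z$. In case (a) this follows by shrinking loops towards the centre, in case (b) by general position. So the function has a single valued extension to $T\setminus Z$. Let $Z_1$ be one of the hyperplanes. The Laurent coefficients transversal to $Z_1$ are holomorphic on the connected set obtained from $T\cap Z_1$ by removing the other hyperplanes. Those of negative index vanish on the part lying in $T_0$, hence everywhere. The remaining singular set has complex codimension two and is removable.
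\end{proof}

Fix an open ball $\lie b\subset\fa$ about $0$ on which $|\alpha|<\pi$ for all roots. The coefficients of \eqref{eq-system} are holomorphic on $\fa_\C$ outside the hyperplanes $\alpha(H)\in\pi i\mathbb Z$. In $\fa+i\lie b$ they are thus singular only on the complex root hyperplanes.

\begin{proposition}\label{prop-wall}
If a $K$-invariant domain $\Omega$ satisfies \textup{(W)}, then every $u\in\Eig_\lambda(\Omega)_\tau$ extends to an element of $\Eig_\lambda(X)_\tau$.
\end{proposition}
\begin{proof}
Define an analytic function $F:W\omega\to V_\tau$ by $F(H)(kM)=u(k\exp(H)\cdot o)$. Then $F(wH)=wF(H)$, where $W$ acts on $V_\tau$ by right translation. By \eqref{eq-system}, the restriction of $F$ to $\omega\cap\fa^+$ continues along every path in $\fa+i\lie b$ which avoids the root hyperplanes. Let $F_+$ be its continuation to $\fa^++i\lie b$.

Let $\fa_j$ be the convex cone on which all positive roots not proportional to $\alpha_j$ are positive. It consists of $\fa^+$, $s_{\alpha_j}\fa^+$, and the open wall between them. As $\omega$ is relatively open, (W) gives a point of $\omega$ in this open wall. The function $F$ is holomorphic in a complex ball about that point. By Lemma~\ref{lem-hartogs}(a), $F_+$ extends to $\fa_j+i\lie b$. By the identity theorem the extension is $s_{\alpha_j}$-equivariant.

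It follows that the functions $wH\mapsto wF_+(H)$, $w\in W$, fit together to a holomorphic function on $\fa'+i\lie b$, where $\fa'=\bigcup_{w,j}w\fa_j$. The complement of $\fa'$ is a finite union of subspaces of codimension two. By Lemma~\ref{lem-hartogs}(b), $F_+$ extends to $\fa+i\lie b$. So the continuation of $u$ to $\Xr$ is locally bounded on $X$, and it belongs to $\Eig_\lambda(X)$.
\end{proof}

Let $\phi_\lambda=\Poi_\lambda1$ be the spherical function.

\begin{proposition}\label{prop-nowall}
If a $K$-invariant domain $\Omega$ does not satisfy \textup{(W)}, then for every $\lambda$ the space $\Eig_\lambda^*(\Omega)$ contains a $K$-invariant function which is not a multiple of $\phi_\lambda$.
\end{proposition}
\begin{proof}
Suppose $\alpha_j>0$ on $\omega$. The convex cone
\[
\fa^j=\{H\in\fa\mid\alpha(H)>0\text{ for all roots with }\alpha(H_j)>0\}
\]
contains $\omega$ and $H_j$. In $T=\fa^j+i(\lie b+\R H_j)$ the system \eqref{eq-system} is singular only on the root hyperplanes through $H_j$. Solutions depend holomorphically on parameters and initial values. We can therefore apply Lemma~\ref{lem-hartogs}(a), with centre $(\lambda,H_j)$, to see that $F(\mu,H)=\phi_\mu(\exp(H)\cdot o)$ extends holomorphically to $\ac\times T$. The elements of $\cO$ have period $\pi iH_j$. So $F'(\mu,H)=F(\mu,H+\pi iH_j)$ also solves the eigenvalue equations with parameter $\mu$ on $\fa^+$.

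For generic $\mu$, Harish-Chandra's expansion \cite[Ch.~IV, \S5]{Hel84} writes $F(\mu,\cdot)$ as a sum of $|W|$ linearly independent terms. The term for $w$ is $t^{\rho-w\mu}$ times a power series in $t_1^2,\dots,t_\ell^2$, and the translation multiplies it by $e^{\pi i(w\mu-\rho)(H_j)}$. For generic $\mu$ these factors are not all equal. Choose $H'\in\fa^+$ with $F(\lambda,H')\neq0$. Then
\[
F'(\mu,H)F(\mu,H')-F'(\mu,H')F(\mu,H)
\]
is not identically zero. Restrict it to a complex line $\mu=\lambda+z\eta$ on which it is not identically zero, and let $F_1(H)$ be the first nonzero Taylor coefficient at $z=0$. The function $F_1$ is analytic on $\fa^j$, solves the equations with parameter $\lambda$ on $\fa^+$, and vanishes at $H'$. So it is not a multiple of $F(\lambda,\cdot)$ on any open set. The function $x\mapsto F_1(H(x))$ is continuous on $\Omega$, hence lies in $\Eig_\lambda(\Omega)$. It satisfies \eqref{eq-slow} by \eqref{eq-system} and \eqref{eq-gronwall}.
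\end{proof}

\section{Boundary values}

We define boundary values by pairing $U$ with an approximate solution of the adjoint system. Let $L_Y=\sum_{\nu\in\Lambda^+}t^{2\nu}L_{Y,\nu}$ be the Taylor expansion.

\begin{lemma}\label{lem-series}
There are row vectors $\psi_\nu(\lambda)$, $\nu\in\Lambda^+$, with entries in $\cU_{2\nu(H_0)}$ and entire in $\lambda$, such that the formal series $\psi=\sum t^{\lambda+2\nu}\psi_\nu$ satisfies $\partial_Y\psi+\psi L_Y=0$ for all $Y\in\fa$, and $\psi_0(\lambda)\mathbf p(\lambda)=1/\gamma(\lambda)$.
\end{lemma}
\begin{proof}
For a series $\Psi=\sum t^{\lambda+2\nu}\Psi_\nu$, the equation in direction $Y$ reads
\begin{equation}\label{eq-rec}
\Psi_\nu\big((\lambda+2\nu)(Y)-L_{Y,0}\big)=\sum\nolimits_{\eta\neq0}\Psi_{\nu-\eta}L_{Y,\eta}.
\end{equation}
By Proposition~\ref{prop-system}, the matrix on the left has determinant $\prod_w(\lambda+2\nu-w\lambda)(Y)$. For $(w,\nu)\neq(1,0)$ let $Z_{w,\nu}=\{\lambda\mid w\lambda=\lambda+2\nu\}$. These sets form a locally finite family of proper affine subspaces, some of them empty.

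Suppose first that $\lambda$ lies in none of them. Choose $Y$ with $(\lambda+2\nu-w\lambda)(Y)\neq0$ for all $(w,\nu)\neq(1,0)$. The eigenvectors $\mathbf p(w\lambda)$ form a basis. Define $\Psi_0$ by $\Psi_0\mathbf p(\lambda)=1$ and $\Psi_0\mathbf p(w\lambda)=0$ for $w\neq1$. Since $p_1=1$, it is the first row of
\begin{equation}\label{eq-proj}
\prod_{w\neq1}\frac{L_{Y,0}-(w\lambda)(Y)}{(\lambda-w\lambda)(Y)}.
\end{equation}
The recursion \eqref{eq-rec} determines the other $\Psi_\nu$. For $Y'\in\fa$ the series $\partial_{Y'}\Psi+\Psi L_{Y'}$ solves the equation in direction $Y$, by \eqref{eq-flat}. Its leading coefficient is zero, so it vanishes. Thus $\Psi$ solves all the equations and does not depend on $Y$. Its coefficients are rational in $\lambda$.

The set $Z_{w,\nu}$ is a hyperplane only if $w=s_\alpha$ with $\alpha\in\Sigma_0^+$ and $\nu$ is proportional to $\alpha$. An indivisible root is conjugate to a simple root, so it is primitive in $\Lambda$. Hence $\nu=n\alpha$ with $n\in\N_0$, and the hyperplane is $\lambda_\alpha=-n$. Let $\lambda^0$ lie on this hyperplane and on no other $Z_{w,\nu}$. Choose $Y$ such that $\alpha(Y)\neq0$ and $(\lambda^0+2\nu-w\lambda^0)(Y)\neq0$ for all other pairs $(w,\nu)\ne(1,0)$. The only denominator in \eqref{eq-proj} and \eqref{eq-rec} which vanishes at $\lambda^0$ is
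\[
(\lambda+2n\alpha-s_\alpha\lambda)(Y)=2(\lambda_\alpha+n)\alpha(Y).
\]
It occurs once, in the step $\nu=n\alpha$. So every $\Psi_\nu$ has at most a simple pole there. The entire function $1/\gamma$ vanishes on all these hyperplanes. Hence $\psi_\nu=\Psi_\nu/\gamma$ is holomorphic outside an analytic set of codimension two, and therefore entire.
\end{proof}

For a large integer $n$ we define a $K$-invariant differential operator on $\Xr$ by
\[
Q_\lambda u=\psi^{[n]}U,\qquad \psi^{[n]}=\sum\nolimits_{\nu(H_0)<n}t^{\lambda+2\nu}\psi_\nu(\lambda).
\]

\begin{proposition}\label{prop-limit}
There are $n$ and $C$, independent of $\tau$ and locally uniform in $\lambda$, with the following property. For $u\in\Eig_\lambda(\Xr)_\tau$ the limit
\begin{equation}\label{eq-limit}
\bv_\lambda u=\lim_{s\to\infty}(Q_\lambda u)(\cdot,sH_0)
\end{equation}
exists in $V_\tau$ and does not change when $n$ is increased. If $s\geq\delta(H)\geq1$, then
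\begin{equation}\label{eq-key}
\|\bv_\lambda u\|+e^s\|Q_\lambda u(\cdot,sH_0)-\bv_\lambda u\|
\leq C|\tau|^C\exp\big(C|H|+C|\tau|e^{-\delta(H)}\big)\|U(H)\|.
\end{equation}
If $u$ depends holomorphically on $\lambda$, then so does $\bv_\lambda u$.
\end{proposition}
\begin{proof}
By \eqref{eq-gronwall} there is $C_1$ such that, for $s\geq\delta(H)$,
\[
\|e^{-s\lambda(H_0)}U(sH_0)\|\leq e^{C_1s}S,\qquad
S=C_1|\tau|^{C_1}\exp\big(C_1|H|+C_1|\tau|e^{-\delta(H)}\big)\|U(H)\|.
\]
Choose $2n\geq C_1+1$. By Lemma~\ref{lem-series}, $\partial_{H_0}\psi^{[n]}+\psi^{[n]}L_{H_0}$ is $t^\lambda$ times a row with entries in $\cO_{2n}\otimes\cU$. Hence
\[
\Big\|\frac{d}{ds}Q_\lambda u(\cdot,sH_0)\Big\|\leq C|\tau|^Ce^{-s}S.
\]
At $s=\delta(H)$ we have $\|Q_\lambda u(\cdot,sH_0)\|\leq C|\tau|^Ce^{C|H|}S$. Integration gives the limit and \eqref{eq-key}. Terms with $\nu(H_0)\geq n$ contribute $O(e^{-s})$. The convergence is locally uniform in $\lambda$, which gives the last assertion.
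\end{proof}

\begin{proposition}\label{prop-cramer}
For every $\lambda\in\ac$ we have $\bv_\lambda\Poi_\lambda=\ef(\lambda)$ on $V_\tau$, and $\Poi_\lambda\bv_\lambda=\ef(\lambda)$ on $\Eig_\lambda(X)_\tau$.
\end{proposition}
\begin{proof}
Both sides of the first identity are entire, so we may assume $\RE\lambda_\alpha>0$ for all $\alpha\in\Sigma^+$. Let $f\in V_\tau$, $u=\Poi_\lambda f$ and $v=t^{-\rho}u$. By (F), the $V_\tau$-valued functions $H\mapsto e^{-s\lambda(H_0)}v(\cdot,H+sH_0)$ converge locally uniformly on $\fa$ to $\cf(\lambda)e^{\lambda(H)}f$. By Lemma~\ref{lem-polar}, applied to the Laplacian, they solve elliptic systems with fixed principal part and with coefficients bounded in $C^\infty$. So their derivatives converge too, and $e^{-s\lambda(H_0)}U(sH_0)\to\cf(\lambda)\mathbf p(\lambda)f$. Therefore $\bv_\lambda u=\cf(\lambda)\psi_0\mathbf p(\lambda)f=\ef(\lambda)f$.

If $\ef(\lambda)\neq0$, the second identity follows from the first and (H). In general, choose $w$ with $\ef(w\lambda)\neq0$, so that $\Eig_\lambda(X)_\tau=\Poi_{w\lambda}V_\tau$. The identity $\Poi_\mu\bv_\mu\Poi_{w\mu}f=\ef(\mu)\Poi_{w\mu}f$, $f\in V_\tau$, holds for a dense set of $\mu$. By continuity it holds at $\mu=\lambda$.
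\end{proof}

\begin{proposition}\label{prop-bv}
Let $\Omega$ be a $K$-invariant domain satisfying \textup{(E)}. Then $\bv_\lambda u=\sum_\tau\bv_\lambda u_\tau$ defines a continuous operator $\Eig_\lambda(\Omega)\to\Hyp(B)$ which maps holomorphic families to holomorphic families. If $sH_0\in\omega$ for large $s$, then \eqref{eq-limit} holds in $\Hyp(B)$. If $\Omega$ satisfies \textup{(E$^*$)}, then $\bv_\lambda$ maps $\Eig_\lambda^*(\Omega)$ into $\Dis(B)$.
\end{proposition}
\begin{proof}
For $H\in\omega\cap\fa^+$ we have $\|U_\tau(H)\|\leq\|U(H)\|$, and the right-hand side is a continuous seminorm of $u$. Given $\eps>0$, choose $H\in\omega$ with $\delta(H)\geq1$ and $Ce^{-\delta(H)}<\eps$, where $C$ is the constant in \eqref{eq-key}. Then \eqref{eq-key} bounds the norm \eqref{eq-norms} of $\bv_\lambda u$, and that of $e^s(Q_\lambda u(\cdot,sH_0)-\bv_\lambda u)$, by a multiple of $\|U(H)\|$. The bound is locally uniform in $\lambda$. This proves the assertions about hyperfunctions.

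Under (E$^*$), choose for each $\tau$ a point $H\in\omega$ with $\delta(H)\geq1+\log|\tau|$ and $|H|\leq C(1+\log|\tau|)$. Then \eqref{eq-slow} and \eqref{eq-key} give $\|\bv_\lambda u_\tau\|\leq C|\tau|^C$.
\end{proof}

\section{Peak functions}

To see that (E) and (E$^*$) are necessary, we construct Poisson integrals which are exponentially small except near one point of the edge.

Put $b_0=eM$ and $E=E_1+\dots+E_\ell$, where $0\neq E_j\in\lie g_{\alpha_j}$. The functional $\langle E,\cdot\rangle$ vanishes on the Lie algebra of $P$, so it is a covector of $B$ at $b_0$. Choose real valued analytic functions $\varphi$ and $q$ on $B$ with
\[
d\varphi(b_0)=\langle E,\cdot\rangle,\qquad q(b_0)=0,\qquad q(b)\geq d(b,b_0)^2,
\]
and put $h=e^{i\varphi-q}$. Since $q(b)\leq Cd(b,b_0)^2$, we have
\begin{equation}\label{eq-mass}
\int_B|h|^{2n}\,db\geq c\,n^{-\dim B/2},\qquad n\geq1.
\end{equation}

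\begin{proposition}\label{prop-peak}
For every $\lambda$ there are $C,c,a>0$ such that
\[
|(\Poi_\lambda h^n)(k\exp(H)\cdot o)|\leq Ce^{C|H|}\exp\Big(-cn\big(|t|+d(kM,b_0)\big)^a\Big)
\]
for all $n\geq1$, $k\in K$ and $H\in\overline{\fa^+}$.
\end{proposition}
\begin{proof}
Put $x=k\exp(H)\cdot o$. Let $Y$ be a unit vector in the Lie algebra $\lie k_x$ of the stabilizer of $x$, with $\kappa=\langle E,Y\rangle\geq0$. For real $z$ put
\[
f_z=\pi_\lambda(\exp(-zY))h^n=J(z,Y,\cdot)\,e^{ng(z,Y,\cdot)},\qquad g(z,Y,b)=(i\varphi-q)(\exp(zY)b).
\]
The functions $J$ and $g$ are analytic and do not depend on $n$. By compactness they extend holomorphically to a disk $|z|\leq z_0$, with bounds which are uniform in $b$ and in the unit vector $Y\in\lie g$. For real $z$ we have $\Poi_\lambda f_z(x)=\Poi_\lambda h^n(x)$, so the same holds on the disk. For $0\leq s\leq z_0$, Taylor's formula gives
\[
\RE g(is,Y,b)\leq-d(b,b_0)^2-s\kappa+Cs\,d(b,b_0)+Cs^2\leq-s\kappa+C's^2.
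\]
Take $s=\kappa/2C'$, with $C'$ so large that $s\leq z_0$. The Poisson kernel is bounded by $e^{C|H|}$, and we obtain
\begin{equation}\label{eq-kappa}
|\Poi_\lambda h^n(x)|\leq Ce^{C|H|}e^{-n\kappa^2/4C'}.
\end{equation}

It remains to choose $Y$. Consider the vectors $\Ad(k)Z$ and $\Ad(k)(S+t^{2\beta}\theta S)$, where $Z$ runs through an orthonormal basis of $\lie m$, and $S$ through orthonormal bases of the spaces $\lie g_\beta$, $\beta\in\Sigma^+$. They lie in $\lie k_x$ and have norms between $1$ and $2$. Let $\Phi(k,t)$ be the sum of the squares of their pairings with $E$. This is an analytic function on $K\times\R^\ell$. We claim that its zero set is $M\times\{0\}$.

Clearly $\Phi$ vanishes there. Suppose $\Phi(k,t)=0$, and let $E'_0$ and $E'_{\pm\beta}$ be the root components of $E'=\Ad(k^{-1})E$. Then $E'_0\in\fa$ and $E'_{-\beta}=-t^{2\beta}\theta E'_\beta$. Hence
\[
0=\langle E,E\rangle=\langle E',E'\rangle=|E_0'|^2+2\sum\nolimits_{\beta\in\Sigma^+}t^{2\beta}|E'_\beta|^2 .
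\]
So $E'\in\lie n$, and $t^{2\beta}E'_\beta=0$ for all $\beta$. Write $k^{-1}=g_1wg_2$ with $g_1,g_2\in P$ and $w$ in the normalizer of $\fa$ in $K$. All simple root components of $\Ad(g_2)E$ are nonzero, and $\Ad(w)\Ad(g_2)E\in\lie n$. Thus $w\alpha_j>0$ for all $j$, which gives $w\in M$ and $k\in M$. Then all $E'_{\alpha_j}$ are nonzero, so $t=0$. This proves the claim.

By the inequality of \L ojasiewicz \cite{Loj59}, a nonnegative analytic function is bounded from below, on a compact set, by a positive multiple of a power of the distance to its zero set. So $\Phi(k,t)\geq c(|t|+d(kM,b_0))^a$ on $K\times[0,1]^\ell$. We can therefore choose $Y$ such that $\kappa^2$ has a lower bound of the same form, and \eqref{eq-kappa} completes the proof.
\end{proof}

We say that a domain $\Omega$ accumulates at $b\in B$ if $|t|+d(b',b)$ has infimum $0$ as $(b',H)$ runs through $\Omega\cap\Xr$. For a $K$-invariant domain this is condition (E).

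\begin{corollary}\label{cor-edge}
Let $\Omega\subseteq X$ be any domain. If $\Poi_\lambda:\Hyp(B)\to\Eig_\lambda(\Omega)$ is a topological embedding, then $\Omega$ accumulates at every point of $B$.
\end{corollary}
\begin{proof}
Otherwise we may assume, after a rotation, that $\Omega$ does not accumulate at $b_0$. By Proposition~\ref{prop-peak} there is $\eps>0$ such that $\Poi_\lambda(e^{2\eps n}h^n)\to0$ locally uniformly on $\Omega$. So $e^{2\eps n}h^n\to0$ in $\Hyp(B)$, that is, uniformly on bounded sets of analytic functions. The functions $e^{-\eps n}\bar h^n$ form such a set, because their holomorphic extensions are bounded by $1$ on a fixed complex neighbourhood of $B$. Thus $e^{\eps n}\int|h|^{2n}\to0$, contrary to \eqref{eq-mass}.
\end{proof}

\begin{corollary}\label{cor-edgestar}
Let $\Omega$ be a $K$-invariant domain. If $\Poi_\lambda:\Dis(B)\to\Eig^*_\lambda(\Omega)$ is bijective, then \textup{(E$^*$)} holds.
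\end{corollary}
\begin{proof}
Suppose not. For each integer $m\geq1$ there is then $R_m\geq1$ such that every $H\in\omega$ has $\delta(H)<R_m$ or $|H|>mR_m$. So every point of the $1$-neighbourhood $\Omega'$ of $\Omega$ has $|t|\geq ce^{-R_m}$ or $|H|\geq mR_m-1$. Put
\[
n_m=\lceil C_2\,mR_me^{aR_m}\rceil,\qquad f_m=e^{mR_m}h^{n_m}.
\]
If $C_2$ is large, Proposition~\ref{prop-peak} gives in both cases $|\Poi_\lambda f_m|\leq Ce^{C|H|}$ on $\Omega'$, uniformly in $m$. Hence $(z_m)\mapsto\sum z_m\Poi_\lambda f_m$ maps the Banach space of summable sequences continuously to $\Eig_\lambda(\Omega)$, with values in $\Eig^*_\lambda(\Omega)$. Its composition with $\Poi_\lambda^{-1}$ is a map into $\Dis(B)$ with closed graph, so it is continuous. Therefore $(f_m)$ is bounded in $\Dis(B)$, and there is $k$ such that $|\int f_m\phi|\leq C\|\phi\|_{C^k}$ for all $m$ and all smooth $\phi$. Taking $\phi=\bar h^{n_m}$ and using \eqref{eq-mass}, we get
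\[
mR_m\leq C(1+\log n_m)\leq C(R_m+\log m).
\]
This is false for large $m$.
\end{proof}

\section{The Poisson isomorphism}

\begin{theorem}\label{thm-main}
Let $\lambda\in\ac$ be arbitrary, and let $\Omega\subseteq X$ be a $K$-invariant domain. Consider $\Poi_\lambda:\Hyp(B)\to\Eig_\lambda(\Omega)$.
\begin{itemize}
\item[(i)] $\Poi_\lambda$ has dense range if and only if $\ef(\lambda)\neq0$ and \textup{(W)} holds.
\item[(ii)] $\Poi_\lambda$ is a topological embedding if and only if $\ef(\lambda)\neq0$ and \textup{(E)} holds.
\item[(iii)] $\Poi_\lambda$ is bijective if and only if $\ef(\lambda)\neq0$ and \textup{(W)} and \textup{(E)} hold. It is then a topological isomorphism.
\item[(iv)] $\Poi_\lambda:\Dis(B)\to\Eig_\lambda^*(\Omega)$ is bijective if and only if $\ef(\lambda)\neq0$ and \textup{(W)} and \textup{(E$^*$)} hold.
\end{itemize}
If \textup{(W)} and \textup{(E)} hold, then for every $\lambda$
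\begin{equation}\label{eq-main}
\bv_\lambda\Poi_\lambda f=\ef(\lambda)f,\qquad\Poi_\lambda\bv_\lambda u=\ef(\lambda)u,\qquad f\in\Hyp(B),\ u\in\Eig_\lambda(\Omega).
\end{equation}
The first identity needs only \textup{(E)}. For $\Omega=X$ the map $\bv_\lambda$ is $G$-equivariant for every $\lambda$.
\end{theorem}
\begin{proof}
For $K$-finite $f$ and $u$, \eqref{eq-main} follows from Propositions~\ref{prop-cramer} and~\ref{prop-wall}. It holds in general by density and Proposition~\ref{prop-bv}. Together with the last assertion of that proposition, this proves that the conditions in (ii), (iii) and (iv) are sufficient. Sufficiency in (i) follows from Proposition~\ref{prop-wall} and (H).

Suppose that the range is dense. Then $\Poi_\lambda V_\tau=\Eig_\lambda(\Omega)_\tau$ for all $\tau$. For trivial $\tau$ this gives (W), by Proposition~\ref{prop-nowall}. Moreover $\dim\Eig_\lambda(\Omega)_\tau\geq\dim\Eig_\lambda(X)_\tau=\dim V_\tau$. So $\Poi_\lambda$ is injective on each $V_\tau$, and $\ef(\lambda)\neq0$ by (H). This completes (i). Necessity in (ii) follows from (H) and Corollary~\ref{cor-edge}. Necessity in (iii) follows from (i), (ii) and the open mapping theorem.

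Suppose that the map in (iv) is bijective. Then $\ef(\lambda)\neq0$ by (H), and (E$^*$) holds by Corollary~\ref{cor-edgestar}. A $K$-invariant element of $\Eig^*_\lambda(\Omega)$ is the Poisson transform of a $K$-invariant distribution, that is, of a constant. So (W) holds by Proposition~\ref{prop-nowall}.

Finally let $u\in\Eig_\lambda(X)$ and $g\in G$. By (iii), $u=\Poi_{w\lambda}f$ for some $w\in W$ and $f\in\Hyp(B)$. Put $u_\mu=\Poi_{w\mu}f$. If $\ef(\mu)\neq0$, then $\bv_\mu=\ef(\mu)\Poi_\mu^{-1}$ is equivariant, so
\[
\bv_\mu\big(u_\mu(g^{-1}\,\cdot)\big)=\pi_\mu(g)\bv_\mu u_\mu .
\]
By Proposition~\ref{prop-bv} both sides are holomorphic in $\mu$, so they agree at $\mu=\lambda$.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem~6.1]{HHP18}, applied to the reflections in $W$, give $2\lambda_\alpha\notin-\N_0$ for all $\alpha\in\Sigma_0^+$. Then $\gamma(\lambda)$ is finite and $\ef(\lambda)\neq0$. Comparing that theorem with \eqref{eq-main}, we find $\beta_{\rho-\lambda}=\gamma(\lambda)\bv_\lambda$ on $\Eig_\lambda(X)$.
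\end{remark}

\begin{remark}
Let $H\in\fa^+$. The set $\{2^mH\mid m\in\N_0\}$ satisfies the requirement in (E$^*$), and the proof of Proposition~\ref{prop-bv} uses only the derivatives occurring in $U$. So $u\in\Eig_\lambda(X)$ has at most exponential growth on $X$ as soon as these finitely many derivatives have at most exponential growth on the orbits $K\exp(2^mH)\cdot o$.
\end{remark}

Replace $\lambda$ by a conjugate at which $\ef$ does not vanish. Then (iii) says that all elements of $\Eig_\lambda(\Omega)$ extend to $X$ if and only if (W) and (E) hold. This criterion does not depend on $\lambda$. Each direction has a version without $K$-invariance. Note that $B$ is orientable, since $B\times\fa^+$ is open in $X$.

\begin{theorem}\label{thm-noninv}
Let $\lambda\in\ac$, and let $\Omega\subseteq X$ be any domain.
\begin{itemize}
\item[(i)] If every element of $\Eig_\lambda(\Omega)$ extends to an element of $\Eig_\lambda(X)$, then $\Omega$ accumulates at every point of $B$.
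\item[(ii)] Suppose that $\Omega$ contains a $K$-invariant domain $\Omega_0$ satisfying \textup{(W)}. Suppose that for every $R$ a regular $K$-orbit in $\Omega_0$ is homologous, in $\Omega\cap\Xr$, to a cycle on which $\delta(H)\geq R$. Then every element of $\Eig_\lambda(\Omega)$ extends to an element of $\Eig_\lambda(X)$.
\end{itemize}
\end{theorem}
For example, (ii) applies if $\Omega$ contains the rays $k\exp(s\eta(kM))\cdot o$, $s\geq0$, $k\in K$, for some continuous map $\eta:B\to\fa^+$. One takes for $\Omega_0$ a small ball about $o$.
\begin{proof}
We may assume $\ef(\lambda)\neq0$. In (i), $\Poi_\lambda:\Hyp(B)\to\Eig_\lambda(\Omega)$ is bijective, hence a topological isomorphism, and Corollary~\ref{cor-edge} applies.

In (ii), let $u\in\Eig_\lambda(\Omega)$, and let $u_\tau$ be the isotypic components of $u|_{\Omega_0}$. They extend to $X$ by Proposition~\ref{prop-wall}. Fix $R\geq1$, and let the orbit $B\times\{H'\}\subset\Omega_0$ be homologous to a smooth cycle $\Gamma$ on which $\delta\geq R$. Let $U':\fa^+\to\overline{V_\tau}^{\,r}$ solve the transposed system \eqref{eq-adjoint}, with $\|U'(RH_0)\|=1$. The integral $\int_BU'\cdot U_\tau\,db$ is constant on $\fa^+$. With the closed form $\Theta$ of Lemma~\ref{lem-green} we get
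\[
\int_B(U'\cdot U_\tau)(b,RH_0)\,db=\int_B(U'\cdot U)(b,H')\,db=\int_\Gamma\Theta(U',U).
\]
By duality, \eqref{eq-gronwall} holds for $U'$. Together with Sobolev's inequality it bounds the finitely many derivatives of $U'$ which occur in $\Theta$ on the compact cycle $\Gamma$. Taking the supremum over $U'$, we obtain
\[
\|U_\tau(RH_0)\|\leq C_R\,|\tau|^C\exp\big(C|\tau|e^{-R}\big),
\]
where $C_R$ is independent of $\tau$, and $C$ is independent of $\tau$ and $R$. By \eqref{eq-key}, a bound of the same form holds for $\|\bv_\lambda u_\tau\|$. As $R$ is arbitrary, $f=\ef(\lambda)^{-1}\sum\bv_\lambda u_\tau$ is a hyperfunction. By Proposition~\ref{prop-cramer}, $\Poi_\lambda f=u$ on $\Omega_0$, and by analyticity on $\Omega$.
\end{proof}

\appendix
\section{Green's forms}\label{app-green}

Let $L_Y^{\mathrm t}$ be the transpose of $L_Y$ with respect to the bilinear pairing $\int_BU'\cdot U\,db$. The transposed system is
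\begin{equation}\label{eq-adjoint}
\partial_YU'=-L_Y^{\mathrm t}U',\qquad Y\in\fa.
\end{equation}
Orient $B$, and put $n=\dim B$. Let $\cF^{p,q}$ be the space of bilinear differential operators of finite order, with smooth coefficients on $B\times\fa^+$, which act on pairs $(U',U)$ of $\C^r$-valued functions, differentiate only along $B$, and take values in forms of degree $p$ on $B$ and degree $q$ on $\fa^+$. The next proof uses a case of the algebraic Poincar\'e lemma; compare \cite{Tak79}.

\begin{lemma}\label{lem-green}
There is $\Theta=\sum_{q=0}^n\Theta_q$, with $\Theta_q\in\cF^{n-q,q}$ and $\Theta_0(U',U)=U'\cdot U\,db$, such that $\Theta(U',U)$ is closed on every open set where $U$ solves \eqref{eq-system} and $U'$ solves \eqref{eq-adjoint}.
\end{lemma}
\begin{proof}
Let $d':\cF^{p,q}\to\cF^{p+1,q}$ be composition with the exterior derivative along $B$. Define $d'':\cF^{p,q}\to\cF^{p,q+1}$ by
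\[
(d''\Theta)(U',U)=\sum\nolimits_{j=1}^\ell d\alpha_j\wedge
\Big((\partial_{H_j}\Theta)(U',U)-\Theta(L_{H_j}^{\mathrm t}U',U)+\Theta(U',L_{H_j}U)\Big),
\]
where $\partial_{H_j}$ differentiates the coefficients. The maps $d'$ and $d''$ anticommute, and $d''d''=0$ by \eqref{eq-flat}. On solutions, $d'+d''$ is the exterior derivative.

The complex $(\cF^{\bullet,q},d')$ is exact in degrees $p<n$. Indeed, principal symbols are polynomials in two covectors $\xi',\xi$ of $B$, and $d'$ acts on them by exterior multiplication with $\xi'+\xi$. This is the Koszul complex of a regular sequence, so it is exact below the top degree. An exact sequence of vector bundles is exact on smooth sections, and induction on the order gives the claim.

By Green's formula, $(U'\cdot L_YU-L_Y^{\mathrm t}U'\cdot U)\,db$ is $d'$-exact. So $d''\Theta_0+d'\Theta_1=0$ for some $\Theta_1$. If $d''\Theta_{q-1}+d'\Theta_q=0$ with $q\geq1$, then $d'd''\Theta_q=d''d''\Theta_{q-1}=0$. By exactness, $d''\Theta_q+d'\Theta_{q+1}=0$ for some $\Theta_{q+1}$, where $\Theta_{n+1}=0$. Hence $(d'+d'')\sum\Theta_q=0$.
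\end{proof}

\end{document}
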